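\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{itheo}{Theorem}
\renewcommand{\theitheo}{\Alph{itheo}}
\newtheorem*{morita}{Morita's conjecture}
\newtheorem{theo}[subsubsection]{Theorem}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[subsubsection]{Definition}
\newtheorem{rem}[subsubsection]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\qb}{\overline{\Q}}
\newcommand{\qpb}{\overline{\Q}_p}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\OO}{\mathbf{O}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cW}{\mathscr{W}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cC}{\mathscr{C}}
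\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\MT}{\mathrm{MT}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\tr}{\mathrm{tr}}

\title{Monodromy orbits, Hodge levels and good reduction of motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a number field. Morita's conjecture, now a theorem, says that an abelian variety over $K$ has potentially good reduction everywhere if its Mumford-Tate group has no nontrivial rational unipotent element. We extend it to cohomology of any degree, for groups defined by algebraic cycles. It holds if the adjoint Hodge structure has level at most $1$, or if its level is less than $1$ on average. For arbitrary Hodge numbers it holds at the ordinary places. We also show that the unrestricted statement is false, already for surfaces, and that neither bound can be relaxed.
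\end{abstract}

\section*{Introduction}
Let $K\subset\C$ be a number field and $X$ a smooth projective variety over $K$. Let $V\subset H^n(X(\C),\Q)$, $n\geq1$, be the image of an idempotent of $H^*(X(\C),\Q)$ given by an algebraic correspondence. We freely replace $K$ by finite extensions, so that $V_\ell=V\otimes\Q_\ell$ is a representation of $\Gal(\qb/K)$. We say that $V$ has \emph{potentially good reduction} at a place $v$ above $p$ if, at $v$, the representation $V_p$ is potentially crystalline and all $V_\ell$ with $\ell\neq p$ are potentially unramified. For $V=H^1(A)$, with $A$ an abelian variety, this means that $A$ has potentially good reduction at $v$.

Paugam \cite[Theorem 1.6.1]{Pa} proved that $A$ has potentially good reduction everywhere if, for one prime $\ell$, the Mumford-Tate group $\MT(A)$ has no unipotent $\Q_\ell$-point of index $2$. This was a step towards the following statement \cite{Mo}.

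\begin{morita}
An abelian variety $A$ over $K$ has potentially good reduction everywhere as soon as $1$ is the only unipotent element of $\MT(A)(\Q)$.
\end{morita}

Other cases are due to Morita, Noot \cite{No} and Vasiu \cite{Va}. Lee \cite{Lee} completed the proof. Madapusi Pera \cite{MP} gave a second proof, together with a rationality theorem for degenerations. These works concern abelian varieties. Exceptional Shimura varieties are studied at large primes in \cite{BST}. The statement makes sense for every $V$, however, and in general no Shimura variety is attached to $V$. This is the situation we study.

A \emph{structure group} of $V$ is a connected reductive $\Q$-subgroup $G\subset\GL(V)$ which contains the homotheties and satisfies one of the following conditions:
\begin{enumerate}
\item[(i)] for every $m$, each $G$-equivariant endomorphism of $V^{\otimes m}$ is induced by an algebraic correspondence on $X^m$;
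\item[(ii)] $V=H^1(A)$ for an abelian variety $A$, and $G=\MT(A)$.
\end{enumerate}
It is \emph{polarized} if it preserves a polarization of $V$ up to scalars. A structure group contains $\MT(V)$. If the Hodge conjecture holds for the powers of $X$, then $\MT(V)$ is itself a polarized structure group. Without any conjecture, the linear and unitary groups attached to a field of algebraic correspondences are structure groups (see \ref{coeff} and \ref{cyclic}).

Write $\mathrm{Lie}(G^{ad})_\C=\bigoplus_i\g_i$ as a sum of simple factors. The \emph{level} $n_i$ of $\g_i$ is the largest $a$ such that the Hodge component $\g_i^{a,-a}$ is nonzero. The levels of a factor $H$ of $G^{ad}$ are those of the $\g_i$ it contains, and its \emph{mean level} is their average. For abelian varieties, and for Shimura data, all levels are $0$ or $1$.

\begin{itheo}\label{A}
Let $G$ be a structure group of $V$. Suppose that every $\Q$-simple factor $H$ of $G^{ad}$ satisfies one of the following conditions:
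\begin{enumerate}
\item[(a)] the mean level of $H$ is less than $1$;
\item[(b)] $G$ is polarized, $H(\Q)$ has no nontrivial unipotent element, and either all levels of $H$ are at most $1$, or $H$ is of type $A_1$ and all its levels are odd.
\end{enumerate}
Then $V$ has potentially good reduction at every finite place of $K$.
\end{itheo}

The precise form, Theorem \ref{criterion}, works place by place and takes the index of the unipotents into account. It also covers the ordinary places, whatever the levels are. One would like to drop the conditions on the levels altogether. This is impossible.

\begin{itheo}\label{B}
The following surfaces carry a summand $V\subset H^2$ which does not have potentially good reduction, although it has a polarized structure group $G$ without nontrivial rational unipotent elements.
\begin{enumerate}
\item The universal elliptic curve over $X_1(10)$, at the places above $2$. Here $G^{ad}$ is a form of $\PGL_2$ of level $2$, and even $G(\Q_2)$ has no nontrivial unipotent element.
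\item For every algebraic integer $z\neq-1$, the surface
$$y^8=x(x-1)^2\Big(x-\frac{(t+9)(t+1)^3}{64t}\Big)^2(1-zt),$$
at the places above $3$. Here $G^{ad}$ is $\Q$-simple with levels $0$ and $2$, so that its mean level is exactly $1$. The Hodge structure varies with $z$.
\end{enumerate}
\end{itheo}

Since $\MT(V)\subset G$, both Morita's conjecture and Paugam's criterion are false in degree $2$ for the Mumford-Tate group itself, and both bounds in Theorem \ref{A} are optimal. We do not claim that every other list of levels gives a counterexample. Nor can we take $G=\MT(V)$ in Theorem \ref{A} for general $X$ without the Hodge conjecture. In case (ii) the theorem is known, and our proof uses the work of Kisin and Zhou \cite{KZ}, which relies on \cite{MP}. Case (i) uses neither.

In the first section we attach to each place a nilpotent orbit defined over $\Q$, and give conditions for it to have a rational point. The argument at $p$ extends Paugam's study of transverse monodromy. We observe that the same condition controls the real place, through the Kostant-Sekiguchi correspondence. As in Lee's proof, a Hasse principle concludes. In the second section we prove Theorem \ref{A}; slopes are used there as Noot and Vasiu use them for abelian varieties. The third section applies the criterion to a family of surfaces which does not come from a Shimura variety. The fourth proves Theorem \ref{B}.

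\section{Theoretical criterion for rationality of the monodromy}
Let $G$ be a structure group of $V$ and $\g$ the Lie algebra of $G^{der}$. Fix a place $v$ above $p$ and an embedding $\qb\to\qpb$ inducing it. Let $L=K_v$, let $L_0$ be its maximal unramified subfield and $q=p^f$ the order of its residue field. Let $\mu$ be the cocharacter of weight $a$ on $V^{a,n-a}$. Its conjugacy class is defined over $\qb$, hence over $\qpb$.

\subsection{Frobenius and monodromy}
A reductive group is determined by its invariant tensors \cite[I, 3.1]{De1}. As $G$ contains the homotheties, it is the centralizer of finitely many endomorphisms of the spaces $V^{\otimes m}$. These are Hodge classes, and they are Galois invariant once $K$ is large enough; in case (ii) this is \cite[I, 2.9, 2.11]{De1}. Hence $G\supset\MT(V)$, and the Galois group acts on $V_\ell$ through $G(\Q_\ell)$. By \cite[6.3.2, 6.3.3]{Be} we may suppose that $V_p$ is semi-stable at $v$ and that inertia acts unipotently on $V_\ell$ for all $\ell\neq p$.

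For $\ell\neq p$, let $\Phi_\ell\in G(\Q_\ell)$ be the image of a geometric Frobenius element, and let $N_\ell$ be the monodromy operator.

For $\ell=p$, write $D$ for Fontaine's functor $D_{st}$ over $L$ \cite{Fo}. On the tannakian category generated by $V_p$, fix an isomorphism of fibre functors
\begin{equation}\label{fibre}
U\otimes_{\Q_p}\qpb\cong D(U)\otimes_{L_0}\qpb .
\end{equation}
It carries the linear operators $\varphi^f$ and $N$ to elements $\Phi_p\in G(\qpb)$ and $N_p\in\g_{\qpb}$. For all $\ell$ we have
$$\Ad(\Phi_\ell)N_\ell=q^{-1}N_\ell ,$$
and $V$ has potentially good reduction at $v$ if and only if all $N_\ell$ vanish. With our conventions, the slope and the Hodge jump of $D(\Q_p(1))$ are both $-1$. Weak admissibility implies that the slopes of $D(U)$ lie between its smallest and largest Hodge jumps.

Every irreducible representation of $G_{\qb}$ is a summand of some $V^{\otimes m}\otimes(\det V)^{-k}$. We use this twice below.

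\begin{lem}\label{HT}
The Hodge-Tate cocharacter of $V_p$ is conjugate to $\mu$ in $G$.
\end{lem}
\begin{proof}
Let $u$ be an idempotent of $\End_G(V^{\otimes m})\otimes\qb$. The comparison isomorphisms respect algebraic cycles, and Hodge classes on abelian varieties \cite{Bl}. So for both cocharacters, the multiplicity of the weight $a$ on the image of $u$ is the rank of $u$ on $\mathrm{gr}^aH^{mn}_{dR}(X^m/\qb)$. They therefore have the same weights in every irreducible representation, and are conjugate.
\end{proof}

\subsection{Independence of $\ell$}
The next lemma is due to Saito \cite[Theorem 0.1]{Sa} for $\ell\neq p$, and to Ochiai \cite{Oc} when $\Gamma$ is the identity. We deduce the general case from the theory of motivic nearby cycles.

\begin{lem}\label{trace}
After a finite extension of $L$, the following holds for every power $Y$ of $X_L$ and every correspondence $\Gamma$ of degree $0$ on $Y$. The alternating traces of $\Phi_\ell\Gamma$ on $H^*(Y_{\overline L},\Q_\ell)$, for $\ell\neq p$, and of $\varphi^f\Gamma$ on $D(H^*(Y_{\overline L},\Q_p))$ are one and the same rational number.
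\end{lem}
\begin{proof}
After a finite extension, the rigid analytic motive of $X_L$ is unipotent in the sense of \cite{BGV}, and so is that of $Y$. The nearby motive $\Psi Y$ is then a compact object of the category of motives over $\mathbb{F}_q$ with rational coefficients, and $\Gamma$ acts on it. Its $\ell$-adic realization is $H^*(Y_{\overline L},\Q_\ell)$, with the action of a Frobenius element \cite[\S\S10--11]{Ay}. Its rigid realization is the Hyodo-Kato cohomology of $Y$ with its Frobenius \cite[\S4]{BGV}. The latter is $D(H^*(Y_{\overline L},\Q_p))$ by the semi-stable comparison theorem \cite{Ts,CN}. These identifications are natural and multiplicative. By the splitting principle they respect Chern classes, up to the normalization of the Tate twist, and hence they respect the action of $\Gamma$.

By \cite{Bo}, the motive $\Psi Y$ has a bounded weight complex $(M^j)$ of Chow motives over $\mathbb{F}_q$, and $\Gamma$ lifts to an endomorphism $(\Gamma^j)$ of it. In each realization, the weight spectral sequence expresses our trace as the alternating sum of the traces of $\mathrm{Fr}\circ\Gamma^j$ on the $M^j$. By the Lefschetz formula these are intersection numbers, so they are rational and independent of the realization.
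\end{proof}

\begin{prop}\label{compat}
There is a semi-simple $\gamma\in G(\qb)$, whose conjugacy class is stable under $\Gal(\qb/\Q)$, such that for every $\ell$, including $p$, the semi-simple part of $\Phi_\ell$ is conjugate to $\gamma$ in $G(\qb_\ell)$.
\end{prop}
\begin{proof}
In case (ii) this is contained in \cite[Theorem 1.2]{KZ}. In case (i) we use a standard argument; compare \cite{La}. The class functions on $G$ defined over $\Q$ are spanned by the functions $\tr(u\circ g^{\otimes m})\det(g)^{-k}$ with $u\in\End_G(V^{\otimes m})$, and $\det$ is itself of the form $\tr(u\circ g^{\otimes m})$. Extended by zero to $H^*(X^m)$, such a $u$ is algebraic. It is Galois invariant, so by averaging it comes from a correspondence over $K$. By Lemma \ref{trace}, each class function takes the same rational value at all $\Phi_\ell$. As $G$ is connected, class functions separate the semi-simple classes.
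\end{proof}

\subsection{The monodromy orbit}
For a point $g$ of $G$, let $\g(g)$ be the generalized eigenspace of $\Ad(g)$ on $\g$ for the eigenvalue $q^{-1}$. It depends only on the semi-simple part of $g$. An element $N$ of $\g(g)$ is conjugate to $q^{-1}N$, hence nilpotent. There are finitely many nilpotent orbits, so exactly one of them meets $\g(g)$ in a dense open subset.

\begin{defin}
The \emph{monodromy orbit} $\OO$ at $v$ is the nilpotent orbit which meets $\g(\gamma)$ in a dense open subset. For a $\Q$-simple factor $H$ of $G^{ad}$, with Lie algebra $\h\subset\g$, we denote by $\OO_H$ the projection of $\OO$ to $\h$.
\end{defin}

Thus $\OO=\prod_H\OO_H$. Working with $\OO$ rather than with the $N_\ell$ lets us avoid the weight-monodromy conjecture. The link between purity and maximal monodromy in (2) below is well known; compare \cite[Lemma 1.4]{TY}. The \emph{Hodge length} of a representation of $G$ is the difference between the largest and the smallest weight of $\mu$ on it.

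\begin{prop}\label{orbit}
\begin{enumerate}
\item The orbit $\OO$ is defined over $\Q$, and $\OO(\Q_\ell)\neq\emptyset$ for $\ell\neq p$.
\item Every $N_\ell$ lies in the closure of $\OO$. It lies in $\OO$ if $V_\ell$ satisfies the weight-monodromy conjecture at $v$.
\item Let $U$ be a representation of $G$ defined over $\Q_p$, of Hodge length $d$. Then $N^{d+1}=0$ on $U$ for all $N\in\OO$.
\end{enumerate}
\end{prop}
\begin{proof}
By Proposition \ref{compat}, the Galois conjugates of $\g(\gamma)$ and the spaces $\g(\Phi_\ell)$ are all conjugate to $\g(\gamma)$. So $\OO$ is Galois stable and meets each $\g(\Phi_\ell)$ in a dense open subset. For $\ell\neq p$ this vector space is defined over $\Q_\ell$, which gives (1).

The first part of (2) holds because $N_\ell\in\g(\Phi_\ell)$. The weight-monodromy property passes from $V_\ell$ to the summand $\g$ of $\End(V_\ell)$. It implies that $\ad(N_\ell)$ maps the part of weight $0$ onto the part of weight $-2$. Hence it maps the generalized $1$-eigenspace of $\Ad(\Phi_\ell)$ onto $\g(\Phi_\ell)$. So the orbit of $N_\ell$ under the centralizer of the semi-simple part of $\Phi_\ell$ is open in $\g(\Phi_\ell)$, and $N_\ell\in\OO$.

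For (3) we may take $N\in\g(\Phi_p)$. If $N^{d+1}\neq0$ on $U$, then $\Phi_p$ has two eigenvalues on $U$ with ratio $q^{d+1}$. Two slopes of $D(U)$ then differ by $d+1$. But by Lemma \ref{HT} all slopes lie in an interval of length $d$.
\end{proof}

\subsection{Rational points of nilpotent orbits}
\begin{lem}\label{hasse}
If $\OO_H$ has a point over $\Q_p$ and a point over $\R$, it has a point over $\Q$.
\end{lem}
\begin{proof}
By \ref{orbit}(1), it has a point over every completion $k$ of $\Q$. The Jacobson-Morozov theorem attaches to such a point a cocharacter $\delta$ of $H_k$, whose geometric conjugacy class depends only on $\OO_H$. Let $\mathscr{P}$ be the variety of parabolic subgroups conjugate to the parabolic $P(\delta)$ defined by $\delta$. It is defined over $\Q$ because $\OO_H$ is, and it has points over all completions. Projective homogeneous spaces of connected linear groups satisfy the Hasse principle (Harder \cite{Ha}; see \cite[Corollary 7.5]{Bor}). So there is a $P\in\mathscr{P}(\Q)$.

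Choose a Levi subgroup $M$ of $P$ over $\Q$. Some conjugate of $\delta$ has parabolic $P$ and centralizer $M$. It is unique, since an element which normalizes $P$ and $M$ lies in $M$. Hence it is defined over $\Q$, and so is its weight $2$ subspace in $\h$. The orbit $\OO_H$ meets this subspace in a dense open subset \cite[Lemma 4.1.4]{CM}, which has a rational point.
\end{proof}

\begin{lem}\label{real}
Suppose that $G$ is polarized. If $\OO_H(\C)$ meets $\bigoplus_{a\ \mathrm{odd}}\h^{a,-a}$, then $\OO_H(\R)\neq\emptyset$.
\end{lem}
\begin{proof}
As $G^{der}$ preserves a polarization, conjugation by the Weil operator is a Cartan involution of $\h_\R$. It acts on $\h^{a,-a}$ by $(-1)^a$. By the Kostant-Sekiguchi correspondence (\cite{Se}, \cite[\S9.5]{CM}), a complex nilpotent orbit meets $\h_\R$ if and only if it meets the $(-1)$-eigenspace of the complexified Cartan involution.
\end{proof}

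\subsection{The orbit at $p$}
The next lemma extends the construction of the $p$-adic monodromy morphism in \cite[\S1]{Pa}.

\begin{lem}[Key lemma]\label{key}
Suppose that $G$ is polarized. Let $D'\subset D(\h_{\Q_p})$ be a $(\varphi,N)$-stable subspace, all of whose slopes are $-1$, such that $D'_L\subset\Fil^{-1}$. If $\OO_H$ meets $D'\otimes_{L_0}\qpb$ in a dense subset, then $\OO_H(\Q)\neq\emptyset$.
\end{lem}
\begin{proof}
The Hodge and Newton numbers of $D'$ satisfy $t_H(D')\geq-\dim D'=t_N(D')$. Weak admissibility forces equality. So $D'$ is admissible, and $-1$ is its only Hodge jump. Therefore $D'=D(U)$ for a Galois stable subspace $U\subset\h_{\Q_p}$. By \eqref{fibre}, the orbit $\OO_H$ meets $U$ in a dense open subset, so it has a $\Q_p$-point in $U$.

The Hodge-Tate cocharacter has weight $-1$ on $U$. By Lemma \ref{HT}, the orbit $\OO_H$ meets the weight $-1$ space of $\mu$, which is $\h^{-1,1}$. We conclude by Lemmas \ref{real} and \ref{hasse}.
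\end{proof}

In type $A_1$ the obstruction at $p$ can be computed exactly. For motives of classical modular forms, formulas of this kind are in \cite{GGQ}.

\begin{prop}\label{A1}
Let $H=\Res_{F/\Q}\PGL_1(B)$, with $B$ a quaternion algebra over $F$, and suppose that $\OO_H\neq0$. Let $u$ be a place of $F$ above $p$, and $J$ the set of geometric simple factors of $H$ belonging to $u$. Then $B$ splits at $u$ if and only if $\sum_{i\in J}(n_i-1)$ is even.
\end{prop}
\begin{proof}
Put $H_u=\Res_{F_u/\Q_p}\PGL_1(B_u)$. The isocrystals $D(U)$, for $U$ a representation of $H_u$, define an element $b$ of Kottwitz's set $B(H_u)$. It has an invariant $\kappa(b)\in\pi_1(H_u)_{\Gal(\qpb/\Q_p)}=\Z/2$. The exponential of $N$ gives isomorphisms $D(U)\otimes B_{cris}\cong(D(U)\otimes B_{st})^{N=0}$, compatible with $\varphi$ and with tensor products. So, as in the crystalline case, the $H_u$-bundle defined by $b$ on the Fargues-Fontaine curve is a modification of type $\mu^{\pm1}$ of the trivial bundle \cite[Chapter 10]{FF}. Hence $\kappa(b)$ is the class of $\mu$ \cite[Lemma 3.5.5]{CS}, which is $\sum_{i\in J}n_i$.

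Inner twisting identifies $B(H_u)$ with $B(\Res_{F_u/\Q_p}\PGL_2)$. It preserves the adjoint isocrystal and adds to $\kappa$ the class $\varepsilon\in\Z/2$ of $B_u$ \cite{Ko}. Since $\OO_H$ is nonzero and defined over $\Q$, the element $\Phi_p$ has eigenvalues $q^{-1},1,q$ on every simple factor of $\h$. So the image of $b$ comes from an element of slope $1$ of the diagonal torus $\Res_{F_u/\Q_p}\mathbb{G}_m$. Such an element has invariant $[F_u:\Q_p]=|J|$. Thus $\varepsilon+\sum_{i\in J}n_i\equiv|J|\pmod 2$.
\end{proof}

\subsection{The criterion}
Following Paugam, we say that $V_p$ has \emph{transverse monodromy} if $N\Fil^a\subset\Fil^{a-1}$ on $D(V_p)_L$ for all $a$. We call $V_p$ \emph{ordinary} if an open subgroup of inertia acts on its semi-simplification through powers of the cyclotomic character. This includes the representations which are ordinary in the usual sense.

\begin{theo}\label{rational}
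Let $G$ be polarized and let $H$ be a $\Q$-simple factor of $G^{ad}$. Then $\OO_H(\Q)\neq\emptyset$ in each of the following cases:
\begin{enumerate}
\item all levels of $H$ are at most $1$;
\item $H$ is of type $A_1$ and all its levels are odd;
\item $V_p$ is ordinary at $v$;
\item $V_p$ has transverse monodromy and satisfies the weight-monodromy conjecture at $v$.
\end{enumerate}
\end{theo}
\begin{proof}
(1) Let $D'$ be the generalized $q^{-1}$-eigenspace of $\varphi^f$ on $D(\h_{\Q_p})$. It is $\varphi$-stable of slope $-1$, and $D'\otimes\qpb$ is the $\h$-component of $\g(\Phi_p)$. The Hodge jumps of $D(\h_{\Q_p})$ are at least $-1$, so $D'_L\subset\Fil^{-1}$. For the same reason the slope $-2$ does not occur, so $ND'=0$. Lemma \ref{key} applies.

(2) We may suppose that $\OO_H\neq0$; it is then the regular nilpotent orbit. By Proposition \ref{A1}, the algebra $B$ splits above $p$, so $\OO_H(\Q_p)\neq\emptyset$. The orbit meets $\bigoplus_i\g_i^{-n_i,n_i}$, the sum being over the factors of $\h$. Lemmas \ref{real} and \ref{hasse} apply.

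(3) Let $M\subset G_{\Q_p}$ be the Zariski closure of the image of $\Gal(\overline L/L)$. Compose the Galois representation with the projection of $M$ onto a Levi subgroup. This replaces each representation of $G$ by its Galois semi-simplification. So it preserves semi-stability, the class of the Hodge-Tate cocharacter, and the class of the semi-simple part of $\Phi_p$. Now $D(\h_{\Q_p})$ is a direct sum of modules, each with a single slope equal to its single Hodge jump, and $N=0$. The subspace $D'$ defined as in (1) lies in the summand of slope $-1$. Lemma \ref{key}, applied to the new representation, concludes.

(4) By \ref{orbit}(2), the $\h$-component $N_H$ of $N_p$ lies in $\OO_H$, and we may suppose it nonzero. View it as an element of $D(\h_{\Q_p})\subset\End(D(V_p))$. We have $\varphi(N_H)=p^{-1}N_H$ and $[N,N_H]=0$, and transversality gives $N_H\in\Fil^{-1}$. Apply Lemma \ref{key} to $D'=L_0N_H$.
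\end{proof}

\section{Numerical criterion for potentially good reduction}
\subsection{Mean levels}
We use the following fact \cite[Lemma 2.2.1]{Pa}. If $N_i$ is a nilpotent operator on $U_i$, and $k_i$ is the largest integer with $N_i^{k_i}\neq0$, then the operator $N$ induced on $\bigotimes U_i$ satisfies $N^{\sum k_i}\neq0$.

\begin{prop}\label{mean}
If $\OO_H\neq0$, every $\Q_p$-simple factor of $H_{\Q_p}$ has mean level at least $1$.
\end{prop}
\begin{proof}
Let $N=(N_i)\in\OO_H(\qb)$, and let $k_i$ be the largest integer with $\ad(N_i)^{k_i}\neq0$ on $\g_i$. The Galois group preserves $\OO_H$ and permutes the factors of $\h$ transitively. So all $k_i$ are equal to the same $k$, and $k\geq2$ by the Jacobson-Morozov theorem. Let $J$ be the set of geometric factors of a $\Q_p$-simple factor. The representation $U=\bigotimes_{i\in J}\g_i$ is defined over $\Q_p$ and has Hodge length $2\sum_{i\in J}n_i$. On it $N^{k|J|}\neq0$. By \ref{orbit}(3) we get $2|J|\leq k|J|\leq2\sum_{i\in J}n_i$.
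\end{proof}

The same argument gives a statement in which no group appears.

\begin{cor}\label{coeff}
Let a number field $E$ act on $V$ by algebraic correspondences. For $\tau\colon E\to\C$, let $d_\tau$ be the Hodge length of $V_\tau=V\otimes_{E,\tau}\C$. Then, at every finite place and for every $\ell$,
$$N_\ell^k=0\quad\text{for all integers}\quad k>\frac1{[E:\Q]}\sum_\tau d_\tau .$$
\end{cor}
\begin{proof}
Take $G=\GL_E(V)$. By Schur-Weyl duality, $\End_G(V^{\otimes m})$ is generated by $E^{\otimes m}$ and the permutations, so $G$ is a structure group. Since $\OO$ is defined over $\Q$, an element $N\in\OO$ has the same Jordan type on all $V_\tau$. If $N^k\neq0$, then $N^{k[E:\Q]}\neq0$ on $\bigotimes_\tau V_\tau$. This representation is defined over $\Q$ and has Hodge length $\sum d_\tau$. We conclude by \ref{orbit}(3) and \ref{orbit}(2).
\end{proof}

\subsection{Application to the conjecture}
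For a field $k\supset\Q$, consider the condition
\begin{quote}
$(*)_k$\quad $\h\otimes k$ contains no $N\neq0$ such that $N^{n+1}=0$ on $V\otimes k$.
\end{quote}
It says that the corresponding factor of $G^{der}$ has no nontrivial unipotent $k$-point of index at most $n+1$.

\begin{theo}\label{criterion}
Let $G$ be a structure group of $V$ and $v$ a place above $p$. Suppose that every $\Q$-simple factor $H$ of $G^{ad}$ satisfies one of the following conditions:
\begin{enumerate}
\item some $\Q_p$-simple factor of $H_{\Q_p}$ has mean level less than $1$;
\item $(*)_{\Q_\ell}$ holds for some prime $\ell\neq p$;
\item $(*)_\Q$ holds, $G$ is polarized, and we are in one of the four cases of Theorem \ref{rational}.
\end{enumerate}
Then $V$ has potentially good reduction at $v$.
\end{theo}
\begin{proof}
By \ref{orbit}(2) it is enough to show that each $\OO_H$ is zero. In case (1) this is Proposition \ref{mean}. In cases (2) and (3), the orbit $\OO_H$ has a point $N$ over $\Q_\ell$ or over $\Q$, by \ref{orbit}(1) or by Theorem \ref{rational}. This point lies in the closure of $\OO$, and $V$ has Hodge length at most $n$. So $N^{n+1}=0$ on $V$ by \ref{orbit}(3), and $(*)$ gives $N=0$.
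\end{proof}

Theorem \ref{A} follows. Indeed, (a) implies (1) at every place, because the mean level of $H$ is a weighted average of those of its $\Q_p$-simple factors, and (b) implies (3). For $V=H^1(A)$ all levels are at most $1$, and $(*)_{\Q_\ell}$ implies $(*)_\Q$ for any $\ell$. So (3) contains both Paugam's criterion and Morita's conjecture.

\section{Existence of surfaces satisfying the criterion}
\subsection{Cyclic coverings}\label{cyclic}
Let $m\geq3$. Let $a,b,c$ be integers with $\gcd(a,b,c,m)=1$ such that $m$ divides none of $a$, $b$, $c$, $a+b+c$. Let $f,r\in\qb(t)^\times$, with $f$ nonconstant. Choose a smooth projective model $S$ of
$$y^m=x^a(x-1)^b(x-f(t))^c\,r(t)$$
on which the $m$-th roots of unity act and $t$ defines a morphism $\pi\colon S\to\PP^1$. Let $j\colon C\to\PP^1$ be a small enough open subset over which $\pi$ is smooth.

The Leray spectral sequence identifies $H^1(\PP^1,j_*j^*R^1\pi_*\Q)$ with the orthogonal complement in $H^2(S,\Q)$ of an invariant ample class and of the components of the fibres. This identification respects Hodge structures \cite{Zu}. The K\"unneth projectors of a surface are algebraic, so this space is the image of an algebraic idempotent. Let $V$ be the part on which the roots of unity act through faithful characters $\chi$. It is a vector space over the $m$-th cyclotomic field $E$, polarized by the cup product.

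Let $G$ be the group of $E$-linear similitudes of $V$ with multiplier in $\mathbb{G}_m$. Over $\C$ it is the product of $\mathbb{G}_m$ and of one $\GL(V_\chi)$ for each pair $\{\chi,\bar\chi\}$. By the first fundamental theorem of invariant theory, $\End_G(V^{\otimes k})$ is generated by $E^{\otimes k}$, the permutations and the contractions with the cup product. So $G$ is a polarized structure group. If $\dim_EV\geq2$, then $G^{ad}$ is $\Q$-simple, and its levels are the Hodge lengths of the $V_\chi$. They are at most $2$.

We have $V_\chi=H^1(\PP^1,j_*\cA)$, where $\cA=f^*\cW\otimes\cK(r)$. Here, for a primitive $m$-th root of unity $\zeta$ determined by $\chi$, the Kummer sheaf $\cK(r)$ has local monodromy $\zeta^{\mathrm{ord}(r)}$. The sheaf $\cW$ is the $\chi$-part of the $H^1$ of the curves $y^m=x^a(x-1)^b(x-u)^c$. It is the irreducible hypergeometric local system of rank $2$ whose local monodromies at $u=0,1,\infty$ have eigenvalues
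$$(1,\zeta^{a+c}),\qquad(1,\zeta^{b+c}),\qquad(\zeta^{-c},\zeta^{-a-b-c}).$$
In our examples $\cA$ is irreducible, with finite local monodromies. Then $\dim V_\chi+4$ is the number of local eigenvalues of $\cA$ different from $1$.

\begin{lem}\label{definite}
Suppose that $\cA$ is irreducible, and write its local eigenvalues as $e^{-2\pi i\alpha}$ with $0\leq\alpha<1$. Suppose that the pairs $\{1,\zeta^{a+c}\}$ and $\{\zeta^c,\zeta^{a+b+c}\}$ interlace on the unit circle, and that the sum of all the $\alpha$ is $2$. Then $V_\chi$ has Hodge length $0$.
\end{lem}
\begin{proof}
Interlacing means that $\cW$ is unitary \cite[\S4]{BH}. Being irreducible, it then has a single Hodge type \cite[1.13]{De3}. So $\cA$ is unitary with a single Hodge type, which we renumber as $(0,0)$. Its canonical extension $\overline\cA$, whose residues are the $\alpha$, has rank $2$ and degree $-2$. By the Hodge theory of unitary local systems \cite{Zu,Ti}, we have $H^k(\PP^1,\overline\cA)=\mathrm{gr}^0_FH^k(C,\cA)$. This vanishes for $k=0$ by irreducibility, hence for $k=1$ by Riemann-Roch. So the subspace $V_\chi$ of $H^1(C,\cA)$ is purely of type $(1,0)$.
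\end{proof}

\subsection{A family which does not come from a Shimura variety}
\begin{prop}
For $z\in\qb\setminus\{0,1\}$, let $V_z$ be the space attached to the surface
$$y^{14}=x^2(x-1)^5(x-t)\,t^2(t-z).$$
Then $V_z$ has potentially good reduction at every finite place, including those above $2$ and $7$. The variation of Hodge structure $(V_z)$ is not pulled back from a Shimura variety.
\end{prop}
\begin{proof}
As powers of $\zeta$, the eigenvalues of $\cA$ at $t=0,1,z,\infty$ have exponents $(2,5)$, $(0,6)$, $(1,1)$, $(10,3)$. So $\dim_EV_z=3$. The sum of the exponents is $28$, and $\{0,3\}$ interlaces with $\{1,8\}$. After multiplication by $3$ modulo $14$, the exponents are $(6,1)$, $(0,4)$, $(3,3)$, $(2,9)$. Their sum is again $28$, and $\{0,9\}$ interlaces with $\{3,10\}$. By Lemma \ref{definite}, two of the three levels are $0$. The mean level is at most $2/3$, and Theorem \ref{A} applies.

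By Euler's integral formula, the spaces $V_{z,\chi}$ form the irreducible hypergeometric local system with eigenvalues $1,\zeta^3,\zeta^6$ at $0$ and $\zeta^{-1},\zeta^{-4},\zeta^{-11}$ at $\infty$. For the third pair of characters, its parameters are $\frac1{14}\{0,1,2\}$ and $\frac1{14}\{5,6,13\}$. These two sets lie in disjoint arcs, so the Hodge numbers are $(1,1,1)$ by Fedorov's formula \cite{Fe}. In particular the monodromy is infinite. The identity component of its Zariski closure is semi-simple, and normal in an irreducible group, so it is $\mathrm{SO}_3$ or $\mathrm{SL}_3$. The eigenvalues at $\infty$ are not in geometric progression in any order, so it is $\mathrm{SL}_3$. The Lie algebra of the monodromy group therefore has level $2$. For a variation pulled back from a Shimura variety, it has level at most $1$.
\end{proof}

\section{Morita's conjecture fails in level $2$}
\subsection{An elliptic modular surface}
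We prove Theorem \ref{B}(1). Paugam already points out that the monodromy of a modular form need not be transverse. We use forms of weight $3$.

Let $\pi\colon S\to X_1(10)$ be the minimal model of the universal elliptic curve, and let $V\subset H^2(S,\Q)$ be the parabolic cohomology of $R^1\pi_*\Q$. As in \ref{cyclic}, it is the image of an algebraic idempotent. By the Eichler-Shimura isomorphism, $V^{2,0}=S_3(\Gamma_1(10))$ and $V^{1,1}=0$. So the cup product is definite on $V$.

The curve $X_1(10)$ has genus $0$ and $8$ regular cusps, whence $\dim S_3(\Gamma_1(10))=2$. There is no cusp form of weight $3$ and level dividing $5$. The space is therefore spanned by two newforms, one for each of the two odd characters modulo $10$. These characters are complex conjugate and have conductor $5$.

The diamond operator $\langle3\rangle$ is an automorphism of $S$. Its square is the inversion on the fibres, which acts on $V$ by $-1$. So $V$ is a hermitian plane over $\Q(i)$. As in \ref{cyclic}, its group of unitary similitudes $G$ is a polarized structure group. We have $G^{ad}=\PGL_1(B)$ for a definite quaternion algebra $B$ over $\Q$, and the level is $2$.

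At the prime $2$, each newform has conductor exponent $1$ and unramified character. Its local component is thus an unramified twist of the Steinberg representation. By local-global compatibility \cite{Ca}, $N_\ell\neq0$ for all odd $\ell$, so $V$ does not have potentially good reduction at $2$. It also follows that $B$ splits at all odd primes. Being definite, it is ramified at $2$. Hence $G(\Q_2)$ has no nontrivial unipotent element.\hfill$\Box$

\subsection{A family of mean level $1$}
We prove Theorem \ref{B}(2). In \ref{cyclic}, take $m=8$, $(a,b,c)=(1,2,2)$, $r=1-zt$ and
$$f(t)=\frac{(t+9)(t+1)^3}{64t}=1+\frac{(t^2+6t-3)^2}{64t}.$$
The map $f$ has the ramification of $X_0(6)\to X_0(2)$, and the proof of Proposition \ref{bad} follows the classical computation of vanishing cycles on modular curves. The choice of levels was suggested by the Hilbert modular form of partial weight one found by Moy and Specter \cite{MS}.

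The projective monodromy group of $\cW$ is irreducible and generated by two elements of order $8$. So it does not normalize a torus, and it is not $A_4$, $S_4$ or $A_5$. It is therefore Zariski dense in $\PGL_2$, and $\cW$ remains irreducible after pull-back by any nonconstant map of curves. The same holds in characteristic $3$, where $\cW$ is tame with the same geometric monodromy group.

\begin{lem}\label{levelzero}
One of the two levels of $G$ is $0$, and $G(\Q)$ has no nontrivial unipotent element.
\end{lem}
\begin{proof}
The sheaf $\cA$ is unramified at the two points where $f=1$. For $z\neq0$, the exponents of its other local eigenvalues are
$$\begin{array}{c|ccccc}
t&-9&-1&0&\infty&1/z\\\hline
&(0,3)&(0,1)&(3,6)&(0,1)&(1,1)
\end{array}$$
so $\dim_EV=3$. For $z=0$, the last two columns are replaced by $(1,2)$ at $\infty$, and $\dim_EV=2$. In both cases the sum is $16$, and $\{0,3\}$ interlaces with $\{2,5\}$. Lemma \ref{definite} applies to $\zeta=e^{-2\pi i/8}$. The hermitian form on the corresponding $V_\chi$ is then definite. So the $\Q$-simple group $G^{ad}$ has a compact real factor, and is anisotropic.
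\end{proof}

\begin{prop}\label{bad}
At every place above $3$, we have $N_\ell\neq0$ for all $\ell\neq3$.
\end{prop}
\begin{proof}
Let $R$ be the ring of integers of a large enough finite extension of $\Q_3$ containing $z$ and $E$. We use sheaves with coefficients in $\qb_\ell$.

The curves $y^8=x(x-1)^2(x-u)^2$ form a smooth proper family over $\mathbb{A}^1_R\setminus\{0,1\}$. So $\cW$ is lisse there, and pure of weight $1$. Its pull-back by $u=1+g^2$ has trivial monodromy around $g=0$ on the generic fibre. By purity of the branch locus, it extends to a lisse sheaf $\cW'$ on $\mathbb{A}^1_R\setminus\{1+g^2=0\}$. This sheaf is still pure of weight $1$ \cite[1.8.10]{De2}. The involution $g\mapsto-g$ acts on its fibre at $g=0$ as the local monodromy of $\cW$ at $u=1$, hence with eigenvalues $1$ and $-1$.

Let $\cC$ be the closure in $\PP^1_R\times\PP^1_R$ of the curve $sw=3$. Its special fibre consists of two lines, which cross at the point $o$ where $s=w=0$. Its generic fibre is the double cover $t=s^2$ of the $t$-line, with involution $\iota(s,w)=(-s,-w)$. On it we have
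$$f(t)=1+g^2,\qquad g=\frac{s^4+6s^2-3}{8s}=\frac{s^3+6s-w}{8},\qquad \iota^*g=-g .$$
So the pull-back of $\cA$ is $\cA'=g^*\cW'\otimes\cK(1-zs^2)$. This sheaf is lisse on an open neighbourhood of $o$ in $\cC$. The stalk $\cA'_o$ is pure of weight $1$, and $\iota$ acts on it with eigenvalues $1$ and $-1$. On the two components of the special fibre, $g$ restricts to the nonconstant functions $s^3/8$ and $-w/8$. So $\cA'$ is geometrically irreducible on a dense open subset of each.

Let $R\Psi$ be the nearby cycles of $j_*\cA'$, on the geometric special fibre $\cC_0$. The group $H^2(\cC_0,R^0\Psi)$ is, up to a twist, the sum of the coinvariants of $\cA'$ on the two components. Hence it vanishes. The sheaf $R^1\Psi$ has finite support, and its stalk at the double point $o$ is $\cA'_o(-1)$. This identification commutes with $\iota$, because $\iota$ preserves both branches. The spectral sequence of nearby cycles therefore gives surjections
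$$H^1(\cC_{\qb_3},j_*\cA')\twoheadrightarrow H^0(\cC_0,R^1\Psi)\twoheadrightarrow\cA'_o(-1),$$
equivariant for $\iota$ and for the Galois group. The $\iota$-invariants on the left form the $\chi$-part of $V\otimes\qb_\ell$. Those on the right form a line of weight $3$.

So $V_\ell$ is not pure of weight $2$. The weight-monodromy conjecture holds for surfaces, by \cite{RZ} and de Jong's alterations. Hence $N_\ell\neq0$.
\end{proof}

By Theorem \ref{A}, the mean level of $G$ is at least $1$. One level is $0$ and the other is at most $2$, so the other is $2$. Finally, up to a twist of rank one and the substitution $z\mapsto1/z$, the spaces $V_\chi$ for $z\neq0$ form the middle convolution of $f^*\cW$ with a Kummer sheaf. This local system is irreducible \cite[2.9.8]{Ka}. For a character of Hodge length $2$, its Hodge filtration is nontrivial and so cannot be flat. This completes the proof of Theorem \ref{B}.\hfill$\Box$

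\begin{rem}
Here $G^{ad}$ is a restriction of scalars from $\Q(\sqrt2)$, in which $3$ is inert. At a prime which splits in $\Q(\sqrt2)$, the factor of level $0$ is defined over $\Q_p$. By \ref{criterion}(1), the space $V$ has potentially good reduction above every such prime.
\end{rem}

\end{document}
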